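\documentclass[reqno]{amsart}
\usepackage[left=1.2in,right=1.2in,top=1.4in,bottom=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\YY}{\mathfrak{Y}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
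\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}

\begin{document}

\title{On the failure of continuity for the $\K$-theory of proper $p$-adic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using $p$-adic Hodge theory at two places, we bound from below the cokernel of
the map from the $p$-adic $\K$-theory of a smooth projective scheme to the
continuous $\K$-theory of its formal completion. The bound is a sum of Hodge
numbers. As a result, we find the exact range of degrees in which the two
theories agree rationally for schemes with ordinary reduction and a nonzero top
form. We also give a criterion for a rational $\K_0$-class on the special fiber
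to lift formally but not algebraically.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Continuous $\K$-theory}
Let $F$ be a complete discretely valued field of characteristic zero with perfect
residue field $k$ of characteristic $p$, and let $C$ be its completed algebraic
closure. Let $X$ be a smooth projective $\OO_F$-scheme of relative dimension $d$,
and put $\Xb=X\otimes_{\OO_F}\OO_C$. Besides $\K(\Xb)$, one has the continuous
$\K$-theory $\K^{\cts}(\Xb)=\varprojlim_r\K(\Xb/p^r)$, and there are comparison maps
\[ c_n\colon \K_n(\Xb;\QQ_p)\longrightarrow \K_n^{\cts}(\Xb;\QQ_p). \]

The target is much better understood than the source. By work of
Bloch--Esnault--Kerz \cite{BEK1}, Beilinson \cite{Bei}, and
Antieau--Mathew--Morrow--Nikolaus \cite{AMMN}, it differs from the $\K$-theory of the
special fiber by terms which can be written in crystalline and de Rham cohomology;
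see \cite{BLMP} for semistable schemes. To draw conclusions about algebraic cycles,
one has to go back along $c_n$. This is possible in large degrees, by
Geisser--Hesselholt \cite{GH06}. In \cite[Example~4.4]{AMMN} the expectation is
recorded that it is not possible in all degrees.

We show that it fails for every $X$ in the whole range that the Hodge numbers
suggest, once $k$ is allowed to grow. Write $h^{a,b}=\dim_F H^b(X_F,\Omega^a)$, and
for $n\geq 0$ put
\[ m_n=\sum_{r\geq 1}\ \sum_{a-b=n+2r}h^{a,b}=\sum_{r\geq 1}\dim_F\HH_{n+2r}(X_F/F). \]
Let $\mu_{j,s}$ be the multiplicity of the slope $s$ in $H^j_{\crys}(X_k)[1/p]$. The
gap between the Newton and Hodge polygons of $H^j$ in the direction of an integer
slope $i$ is
\begin{equation}\label{eq:delta}
\delta(j,i)=\sum_{a<i}(i-a)\,h^{a,j-a}-\sum_{s<i}(i-s)\,\mu_{j,s}\ \geq\ 0 .
\end{equation}
We call $X$ \emph{ordinary} if the two polygons agree for every $j$; in this case all
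the $\delta(j,i)$ are zero.

\begin{thmA}
Let $X$ be a smooth projective $\OO_F$-scheme and let $n\geq 0$.
\begin{enumerate}
\item[{\rm (1)}] If $\delta(2i-n,i)=0$ for all $i$, then
$\dim_{\QQ_p}\coker(c_n)\geq m_n$.
\item[{\rm (2)}] If $\delta(2i-n,i)\neq 0$ for some $i$ and $k$ has cardinality greater
than $2^{\aleph_0}$, then $\coker(c_{n-1})$ is infinite-dimensional.
\end{enumerate}
\end{thmA}

This is an analog of the theorem of Mumford \cite{Mum}: differential forms prevent
a $\K$-group from having its simplest possible description. The
hypothesis on $k$ in (2) can always be arranged, by base change to
$\OO_F\otimes_{W(k)}W(k')$ for a large perfect field $k'$.

\begin{corB}
Let $X$ be a smooth projective $\OO_F$-scheme of relative dimension $d$.
\begin{enumerate}
\item[{\rm (1)}] The map $c_n$ is an isomorphism for $n\geq\max(d-1,0)$.
\item[{\rm (2)}] If $d\geq 2$, $X$ is ordinary, and $h^{d,0}\neq 0$, then $c_{d-2}$ is
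not surjective.
\item[{\rm (3)}] Let $n_0\geq 0$. If $c_n$ is surjective for all $n\geq n_0-1$ after every
extension of the residue field, then $h^{a,b}=0$ whenever $|a-b|\geq n_0+2$.
\end{enumerate}
\end{corB}

Part (1) is essentially known, cf.~\cite{GH06,Niz98}; we include a proof because
(2) says that its range cannot be enlarged. For example, let $X$ be an ordinary abelian
scheme. Then $\dim\HH_r(X_F/F)=\binom{2d}{d+r}$, so $c_n$ is bijective for
$n\geq d-1$, while for $0\leq n\leq d-2$ its cokernel has dimension at least
$\sum_{r\geq 1}\binom{2d}{d+n+2r}>0$.

\subsection{Algebraization of $\K_0$-classes}
Our second result concerns rational coefficients, with no completion. According to
\cite[Theorem~D]{AMMN}, a class in $\K_0(X_k;\QQ)$ lifts to $\K_0^{\cts}(X;\QQ)$
precisely when its crystalline Chern character lies in the Hodge filtration. We give
an obstruction to replacing $\K^{\cts}_0$ by $\K_0$ in this statement.

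Fix a prime $\ell\neq p$. For a smooth projective variety $Y$ over an algebraically
closed field of characteristic different from $\ell$, let
$N^i(Y)\subseteq H^{2i-1}_{\et}(Y,\QQ_\ell(i))$ be the sum of the images of the maps
\[ \Gamma_*\colon H_1(B,\QQ_\ell)\to H^{2i-1}_{\et}(Y,\QQ_\ell(i)), \]
where $B$ is a smooth projective curve and $\Gamma\in\CH^i(B\times Y)$.

\begin{thmC}
Let $F$ be finite over $\QQ_p$ and let $X$ be a smooth projective $\OO_F$-scheme.
Suppose that for some $i$ the specialization isomorphism does not carry
$N^i(X_{\overline{\FF}_p})$ into $N^i(X_{\overline F})$. Then there are a perfect
field $k'$ of transcendence degree one over $\FF_p$ and a class
$x\in\K_0(X_{k'};\QQ)$ such that, for $X'=X\otimes_{W(k)}W(k')$, the class $x$ lifts to
$\K_0^{\cts}(X';\QQ)$ and does not lift to $\K_0(X';\QQ)$.
\end{thmC}

For every $p$, the hypothesis holds for a suitable product of three elliptic curves
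(Example~\ref{ex:three}). The Chern character of $x$ is zero, so there is no conflict
with the conjecture of Fontaine--Messing \cite[Conjecture~1.3]{AMMN}, which only asks
that cohomology classes lift.

\subsection{Methods and earlier work}
The proof of Theorem~A compares Hodge--Tate weights. The continuous classes account for
all positive weights in \'etale cohomology, and the algebraic classes have only
nonnegative weights. At the given place these two facts are compatible. However, the
algebraic classes form a representation of a global Galois group, and their weights are
nonnegative at every $p$-adic place. A determinant computation turns the negative weights
which are missing at the complex conjugate place into positive weights which are missing at
the given one. Since $X$ need not have good reduction at the conjugate place, the bound on
weights has to be proved for arbitrary reduction.

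The idea of bounding coniveau modulo $p$ by $p$-adic Hodge theory is due to
Bloch--Esnault \cite{BE}, and was developed further by Farb--Kisin--Wolfson \cite{FKW} and
Caro--D'Addezio \cite{CD}. Proposition~\ref{prop:positive} is a statement of this type, and
is also close to Nizio\l's comparisons of $\K$-theory with syntomic cohomology
\cite{Niz98,Niz08}. The appeal to the conjugate place is a Galois-theoretic version of
Grothendieck's observation that coniveau must respect Hodge symmetry \cite{Gro}. The use of
Banach--Colmez spaces in syntomic cohomology follows Colmez--Nizio\l\ \cite{CN}. Regulators
over $p$-adic fields which fail to be surjective were found for generic surfaces by
Asakura--Saito \cite{AS}. Theorem~C uses the classical method of Griffiths; a failure of
algebraization in equal characteristic zero is in \cite[Appendix~B]{BEK2}.

These results only limit what can be algebraized, and they fall short of the two main
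problems left open in \cite{AMMN}. We prove no new case of the conjecture of
Fontaine--Messing, and we do not decide whether the Beilinson square is cartesian for all
noncommutative $p$-complete rings.

\subsection*{Notation}
Throughout, $\K$ is the nonconnective $\K$-theory of \cite{TT}. The coefficients $\ZZ_p$
indicate the $p$-completion of a spectrum or complex, and $\QQ_p$ indicates that $p$ is
inverted afterwards. Passing to connective covers would not change $c_n$ for $n\geq 1$.
We write $G_L$ for the absolute Galois group of a field $L$ and $\bar k$ for the residue
field of $C$. The representation $\QQ_p(1)$ has Hodge--Tate weight $+1$. If $V$ is a
Hodge--Tate representation, $e_+(V)$ is the number of its positive weights, counted with
multiplicity; this is additive in short exact sequences.

\section{The \'etale realization of algebraic classes}

In this section we bound the image of $\K_n(\Xb;\QQ_p)$ in \'etale cohomology. The outcome
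is Proposition~\ref{prop:deficit}.

\subsection{Background}

\begin{construction}[The Chern character]\label{cons:ch}
Let $Y$ be a smooth projective scheme of dimension $d$ over an algebraically closed field
of characteristic zero. The Adams operations act on the layers of the motivic filtration
of $\K(Y)$ through distinct characters \cite{Lev,Rio}, and only finitely many layers
contribute in each degree. We therefore have a multiplicative decomposition
\[ \K_n(Y;\QQ_p)\cong\bigoplus_i H^{2i-n}_{\mot}(Y,\QQ_p(i)), \]
natural in the scheme $Y$. The cycle class maps then give
\[ \ch_n\colon\K_n(Y;\QQ_p)\longrightarrow V_n(Y):=\bigoplus_i H^{2i-n}_{\et}(Y,\QQ_p(i)). \]
We write $W_n(Y)$ for the image, and we use three standard facts.
\begin{enumerate}
\item[(a)] The map $\ch_n$ is bijective for $n\geq d-1$. Indeed, motivic and \'etale
cohomology with finite coefficients agree in degree $j$ and weight $i$ when $j\leq i$
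\cite{Voe} and when $i\geq d$ \cite{Sus00}.
\item[(b)] A generator of $\ZZ_p(1)$ defines a Bott element $\beta$ of degree $2$, and $\ch$
carries multiplication by $\beta$ to an isomorphism $V_n(Y)\to V_{n+2}(Y)$.
\item[(c)] The spectrum $\K(Y;\ZZ_p)$ is unchanged by extension of the algebraically closed
ground field \cite{Sus83}.
\end{enumerate}
\end{construction}

\begin{lemma}[Cf.~\cite{Niz98}]\label{lem:generic}
The map $\K(\Xb;\ZZ_p)\to\K(X_C;\ZZ_p)$ is an equivalence, and the homotopy groups of these
spectra have cardinality at most $2^{\aleph_0}$.
\end{lemma}

\begin{proof}
Before completion, the fiber is the $\K$-theory of $\Xb$ with supports in $p=0$. The map
$\OO_{\overline F}\to\OO_C$ is flat and is an isomorphism modulo $p$. By excision and
continuity \cite{TT}, the fiber is the colimit over finite extensions $F'/F$ of the
$\K$-theory of $X_{\OO_{F'}}$ with supports in $p=0$. By d\'evissage this is the
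$\K$-theory of the special fiber of $X_{\OO_{F'}}$, and a transition map is base change
multiplied by the ramification index. So the colimit vanishes modulo $p$.

The scheme $X_C$ descends to a countable algebraically closed field, over which its
$\K$-groups are countable. The second assertion thus follows from (c).
\end{proof}

\subsection{Positivity of weights}

\begin{proposition}\label{prop:positive}
Let $L$ be a complete discretely valued field of characteristic zero with perfect residue
field of characteristic $p$, and let $Y$ be any smooth projective $L$-scheme. Then the
Hodge--Tate weights of the $G_L$-representation $W_n(Y_{\overline L})$ are nonnegative.
\end{proposition}

\begin{proof}
We must show that the image of $H^j_{\mot}(Y_{\overline L},\QQ_p(i))$ in
$H^j_{\et}(Y_{\overline L},\QQ_p(i))$ has nonnegative weights. The weights of the target are
among the integers $i-a$ with $0\leq a\leq j$, so we can assume $j>i$. Pullback along an
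alteration is injective on rational \'etale cohomology and preserves motivic classes. After
enlarging $L$, we can therefore assume by \cite{dJ} that the residue field is algebraically
closed and that $Y$ has a projective strictly semistable model $\mathcal Y$ over $\OO_L$.

In this proof only, $C$ denotes the completion of $\overline L$. Let $\YY$ be the $p$-adic
completion of $\mathcal Y_{\OO_C}$, let $\nu$ be the projection from the pro-\'etale site of
its generic fiber to $\YY_{\et}$, and put $\mathcal C=R\nu_*\widehat{\OO}^+$. By
\cite[Theorem~4.11]{CK} and \cite[Lemma~6.4]{BMS1}, there are exact sequences
\begin{equation}\label{eq:HT}
0\to\mathcal T^a\to\mathcal H^a(\mathcal C)\to\Omega^a_{\log}\{-a\}\to 0 ,
\end{equation}
where $\mathcal T^a$ is killed by $\zeta_p-1$, hence by $p$, and $\Omega^a_{\log}\{-a\}$ is
the vector bundle of logarithmic $a$-forms, twisted by an invertible $\OO_C$-module.
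By \cite{Sch} we have $H^j(\YY,\mathcal C)[1/p]=H^j_{\et}(Y_C,\QQ_p)\otimes_{\QQ_p}C$.

Trivialize $\ZZ_p(1)$, and let $\xi\in H^j_{\et}(Y_C,\ZZ_p)$ be the image of an element of
$H^j_{\mot}(Y_{\overline L},\ZZ_p(i))$. Put $\mathcal D=\tau^{>i}\mathcal C$ and let
$\bar\xi\in H^j(\YY,\mathcal D)$ be the image of $\xi$. We claim that $\bar\xi$ is torsion.

Fix $r\geq 1$. The reduction of $\xi$ modulo $p^r$ is represented by a cycle of codimension
$i$ in $Y_{\overline L}\times\Delta^{2i-j}$. It therefore vanishes on the complement of a
closed subset $Z\subseteq Y_{\overline L}$ of codimension at least $j-i$. Define $Z$ over a
finite extension $L'$ of $L$, and let $T$ be the special fiber of its closure in
$\mathcal Y_{\OO_{L'}}$. Then $T$ has codimension at least $j-i$ in the special fiber, and the
generic fiber of $\YY\setminus T$ does not meet $Z$. It follows that the image of $\bar\xi$ in
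$H^j(\YY,\mathcal D/p^r)$ comes from $H^j_T(\YY,\mathcal D/p^r)$; here all quotients by $p^r$
are derived.

The latter group is filtered by subquotients of the groups
$H^{j-a}_T(\YY,\mathcal H^a(\mathcal C)/p^r)$ with $i<a\leq j+1$. The scheme
$\mathcal Y\otimes\OO_{L'}/p^r$ is Cohen--Macaulay and $\OO_C$ is flat over $\OO_{L'}$. Since
$j-a<j-i$, we get $H^{j-a}_T(\YY,\Omega^a_{\log}/p^r)=0$. By \eqref{eq:HT}, each of these groups
is then killed by $p$. So $p^{j+1-i}$ kills $H^j_T(\YY,\mathcal D/p^r)$, and
\[ p^{j+1-i}\,\bar\xi\in p^rH^j(\YY,\mathcal D)\quad\text{for all }r\geq 1. \]

Now consider $\OO_C$-modules up to isogeny, i.e., modulo those killed by a power of $p$. The
finite free modules are closed under kernels, cokernels, and extensions in this category, and
each $H^b(\YY,\Omega^a_{\log})$ is isogenous to one of them. By \eqref{eq:HT}, the same holds for
$H^j(\YY,\mathcal D)$. An infinitely $p$-divisible element of such a module is torsion, and the
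claim follows.

Thus $\xi$ lies in the image of $H^j(\YY,\tau^{\leq i}\mathcal C)[1/p]$. This image is a
$G_L$-stable $C$-subspace of $H^j_{\et}(Y_C,\QQ_p)\otimes C$, and it is filtered by subquotients
of $H^{j-a}(Y,\Omega^a)\otimes_LC(-a)$ with $a\leq i$. After twisting by $\QQ_p(i)$, only the
weights $i-a\geq 0$ remain.
\end{proof}

\subsection{The conjugate place}
Choose a finitely generated subfield $E\subseteq F$ and a smooth projective $E$-scheme $Y$ with
$Y_F=X_F$. Let $\overline E$ be the algebraic closure of $E$ in $C$. By
Construction~\ref{cons:ch}(c), we can identify
\[ W_n:=W_n(X_C)\subseteq V_n:=V_n(X_C) \]
with $W_n(Y_{\overline E})\subseteq V_n(Y_{\overline E})$. In particular, $W_n$ is stable under
$G_E$. By a \emph{$p$-adic embedding} of $E$ we mean an embedding $\sigma\colon E\to L$ into a
field $L$ as in Proposition~\ref{prop:positive}. The weights of a $G_E$-representation at
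$\sigma$ are the Hodge--Tate weights of its restriction to $G_L$. The inclusion $E\subseteq F$
is denoted $\tau$.

\begin{lemma}\label{lem:conj}
Let $Q$ be a subquotient of the $G_E$-representation $V_n$, of dimension $q$, and let
$s(\sigma)$ be the sum of the weights of $Q$ at $\sigma$. There is a $p$-adic embedding $\sigma$
with $s(\tau)+s(\sigma)=nq$.
\end{lemma}

\begin{proof}
Let $E_0$ be the algebraic closure of $\QQ$ in $E$. Spread $Y$ out to a smooth projective family
over a smooth geometrically connected $E_0$-variety $S$ with function field $E$. Then $\det Q$ is
a character of $\pi_1(S)$. The kernel of $\pi_1(S)^{\mathrm{ab}}\to G_{E_0}^{\mathrm{ab}}$ is finite
\cite[Theorem~1]{KL}, so some power $(\det Q)^u$, $u\geq 1$, comes from a character $\psi$ of
$G_{E_0}$.

On an open subgroup, $\psi$ can be computed in the cohomology of the fiber over a closed point of
$S$. So $\psi$ is Hodge--Tate at all places above $p$, and it is pure of weight $-nqu$ by the Weil
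conjectures. By \cite[Chapter~III]{Ser}, $\psi$ is attached to an algebraic Hecke character, whose
infinity type is given by the Hodge--Tate weights $w_\rho$ of $\psi$ at the embeddings
$\rho\colon E_0\to\overline\QQ_p$. Choose an isomorphism $\overline\QQ_p\cong\mathbb C$, and let
$\bar\rho$ denote the complex conjugate of $\rho$. For an algebraic Hecke character,
$w_\rho+w_{\bar\rho}$ does not depend on $\rho$. In our normalization it is the negative of the
weight, namely $nqu$.

Take $\rho=\tau|_{E_0}$. As $\overline\QQ_p$ has infinite transcendence degree, $\bar\rho$ extends
to an embedding $\sigma$ of $E$ into $\overline\QQ_p$, with image in a finite extension of $\QQ_p$.
We have $u\,s(\tau)=w_\rho$ and $u\,s(\sigma)=w_{\bar\rho}$, which gives the result.
\end{proof}

\begin{proposition}\label{prop:deficit}
For $n\geq 0$, the $G_F$-representations $W_n\subseteq V_n$ satisfy
$e_+(W_n)\leq e_+(V_n)-m_n$.
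\end{proposition}

\begin{proof}
The weights of $V_n$ form the same multiset $\Sigma$ at every $p$-adic embedding: each pair $(a,b)$
with $a-b\equiv n\pmod 2$ contributes $(n+b-a)/2$ with multiplicity $h^{a,b}$. By Hodge symmetry,
$\Sigma$ is invariant under $w\mapsto n-w$. It has $m:=m_n$ negative elements; call their sum $-M$.
By symmetry it has $m$ elements greater than $n$, and their sum is $nm+M$.

Put $Q=V_n/W_n$ and $q=\dim Q$. By Proposition~\ref{prop:positive} and
Construction~\ref{cons:ch}(c), at every $p$-adic embedding the weights of $Q$ include all $m$
negative elements of $\Sigma$. Any $q-m$ elements of $\Sigma$ have sum at most $n(q-m)+M$. So for
the embedding $\sigma$ of Lemma~\ref{lem:conj},
\[ s(\sigma)\leq -M+n(q-m)+M,\qquad\text{whence}\qquad s(\tau)=nq-s(\sigma)\geq nm . \]
The negative weights of $Q$ at $\tau$ add up to $-M$, so its positive weights at $\tau$ add up to at
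least $nm+M$. This is the sum of the $m$ largest elements of $\Sigma$, all of which are positive.
No set of fewer than $m$ elements of $\Sigma$ has so large a sum. Therefore $e_+(Q)\geq m$.
\end{proof}

\section{Continuous classes}

We now produce many classes in $\K^{\cts}(\Xb;\QQ_p)$ and prove Theorem~A and Corollary~B.

\subsection{Filtered $\varphi$-modules}
Write $B^+=B^+_{\crys}$ and $D^j=H^j_{\crys}(X_k)[1/p]$. The Berthelot--Ogus isomorphism
$D^j_F\cong H^j_{\dR}(X_F)$ makes $D^j$ a filtered $\varphi$-module. By the crystalline comparison
theorem \cite{Tsu}, it is admissible, with associated representation
$V(D^j)=H^j_{\et}(X_C,\QQ_p)$. For $i\geq 0$, consider the map
\[ \alpha_{j,i}\colon(B^+\otimes_{W(k)}D^j)^{\varphi=p^i}\longrightarrow
(B^+_{\dR}\otimes_FD^j_F)/\Fil^i . \]
Its kernel is a subrepresentation of $t^iV(D^j)\cong H^j_{\et}(X_C,\QQ_p(i))$, where
$t\in B^+$ is Fontaine's period. The first part of the next lemma is a form of Katz's
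Newton--Hodge decomposition \cite{Kat}.

\begin{lemma}\label{lem:alpha}
We have $\delta(j,i)\geq 0$, and the following hold.
\begin{enumerate}
\item[{\rm (1)}] If $\delta(j,i)=0$, then $e_+(\ker\alpha_{j,i})=e_+(H^j_{\et}(X_C,\QQ_p(i)))$.
\item[{\rm (2)}] If $\delta(j,i)>0$ and $|k|>2^{\aleph_0}$, then
$|\coker\alpha_{j,i}|>2^{\aleph_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D'\subseteq D^j$ be the part of slope less than $i$, with the induced filtration, and let
$a_1,\dots,a_r$ be its filtration jumps. These form a submultiset of the jumps of $D^j$. Weak
admissibility of $D^j$ gives the first inequality in
\[ \sum_{s<i}(i-s)\mu_{j,s}\ \leq\ \sum_{v=1}^r(i-a_v)\ \leq\ \sum_{a<i}(i-a)h^{a,j-a}, \]
and the second is clear. So $\delta(j,i)\geq 0$.

Suppose $\delta(j,i)=0$. The first equality says that $D'$ is weakly admissible, hence admissible.
The second says that all $a_v$ are at most $i$ and that they include every jump of $D^j$ less than
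$i$. Thus $t^iV(D')$, whose weights are the $i-a_v$, has all the positive weights of $t^iV(D^j)$.
It remains to see that $t^iV(D')\subseteq\ker\alpha_{j,i}$. An element $x$ of $t^iV(D')$ lies in
$(B_{\crys}\otimes D')^{\varphi=p^i}$ and in $\Fil^i(B_{\dR}\otimes D'_F)$. Since $a_v\leq i$, the
latter space equals $\Fil^i(B^+_{\dR}\otimes D'_F)$. Expand $x$ in a basis of $D'$. Because
$\varphi(x)=p^ix$, every Frobenius iterate of every coordinate lies in $B^+_{\dR}$. By
\cite[Th\'eor\`eme~5.3.7]{Fon}, $\varphi^2$ sends such elements of $B_{\crys}$ into $B^+$. Hence
$x=p^{-2i}\varphi^2(x)$ lies in $B^+\otimes D'$, and (1) follows.

For (2) we use the theory of Banach--Colmez spaces \cite{Col}; see also \cite[Section~5]{CN}. They
form an abelian category on which taking $C$-points is exact and the dimension is additive. The map
$\alpha_{j,i}$ comes from a morphism whose target and source have dimensions equal to the first and
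second sums in \eqref{eq:delta}. Its cokernel therefore has dimension $e\geq\delta(j,i)>0$. The
$C$-points of such a space are obtained from $C^e$ by an extension and a quotient, both by
finite-dimensional $\QQ_p$-vector spaces. They have cardinality $|C|\geq|k|$.
\end{proof}

\subsection{Topological cyclic homology}

\begin{construction}[The map to periods]\label{cons:periods}
By \cite[Theorem~F and Corollary~H]{AMMN} and Zariski descent, there are natural equivalences
\[ \TC(\Xb;\QQ_p)\simeq\bigoplus_{i\geq 0}\QQ_p(i)(\Xb)[2i],\qquad
\QQ_p(i)(\Xb)\simeq\fib\bigl(\varphi-p^i\colon L\Omega^{\geq i}_{\Xb}\to L\Omega_{\Xb}\bigr)_{\QQ_p}, \]
where $L\Omega$ is $p$-adic derived de Rham cohomology. Both are multiplicative: the first is the
decomposition into eigenspaces of the Adams operations, and for the second see
\cite[Theorem~6.22]{AMMN}. As in the proof of \cite[Theorem~7.13]{AMMN}, the K\"unneth formula and
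the Berthelot--Ogus isomorphism give
\[ (L\Omega_{\Xb})_{\QQ_p}\simeq B^+\otimes_{W(k)}R\Gamma_{\crys}(X_k),\qquad
(L\Omega_{\Xb}/L\Omega^{\geq i}_{\Xb})_{\QQ_p}\simeq
\bigl(B^+_{\dR}\otimes_FR\Gamma_{\dR}(X_F)\bigr)/\Fil^i . \]
We can view $\QQ_p(i)(\Xb)$ as the fiber of the map from the homotopy $p^i$-eigenspace of $\varphi$
on the first complex to the second complex. Since the Hodge--de Rham spectral sequence of $X_F$
degenerates, the long exact sequence shows two things.
\begin{enumerate}
\item[(i)] The image of $H^j(\QQ_p(i)(\Xb))$ in $B^+\otimes D^j$ is $\ker\alpha_{j,i}$.
\item[(ii)] The group $\coker\alpha_{j,i}$ embeds in $H^{j+1}(\QQ_p(i)(\Xb))$.
\end{enumerate}
From (i) we obtain a $G_F$-equivariant surjection
\[ \pi_n\colon\TC_n(\Xb;\QQ_p)\longrightarrow P_n:=\bigoplus_{i\geq 0}\ker\alpha_{2i-n,i} \]
onto a finite-dimensional Hodge--Tate representation.
\end{construction}

\begin{lemma}\label{lem:square}
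The cyclotomic trace induces an equivalence
\[ \K^{\cts}(\Xb;\ZZ_p)\simeq\K(X_{\bar k};\ZZ_p)\times_{\TC(X_{\bar k};\ZZ_p)}\TC(\Xb;\ZZ_p). \]
Consequently, the cokernel of $\K^{\cts}_n(\Xb;\QQ_p)\to\TC_n(\Xb;\QQ_p)$ is finite-dimensional, and
the inertia group of $F$ acts trivially on it.
\end{lemma}

\begin{proof}
The kernel of $\OO_C/p^r\to\bar k$ is a filtered union of nilpotent ideals. Modulo $p$, the fiber of
the trace is invariant under nilpotent extensions \cite{DGM} and commutes with filtered colimits of
rings \cite[Theorem~G]{CMM}. So it takes the same value on $\Xb/p^r$ as on $X_{\bar k}$. We pass to the
limit over $r$, using the continuity of $\TC$ \cite[Proposition~4.2]{AMMN}, and obtain the equivalence.

The cokernel in question is then a subquotient of $\TC_n(X_{\bar k};\QQ_p)$. Inertia acts trivially on
$X_{\bar k}$. Moreover, $\TC_n(X_{\bar k};\QQ_p)$ is filtered by Frobenius eigenspaces in the crystalline
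cohomology of $X_{\bar k}$ \cite[Section~8]{BMS2}, so it is finite-dimensional.
\end{proof}

\begin{lemma}\label{lem:factor}
The composite $\pi_n\circ\tr\colon\K_n(\Xb;\QQ_p)\to P_n$ factors through
$\ch_n\colon\K_n(\Xb;\QQ_p)\to W_n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generic} we can regard $\beta$ as an element of $\K_2(\OO_C;\ZZ_p)$. The trace
$\K(\OO_C;\ZZ_p)\to\TC(\OO_C;\ZZ_p)$ is injective on homotopy groups in nonnegative degrees, by
\cite[Theorem~A]{CMM} and the computation of both theories for $\bar k$. So $\beta$ gives a nonzero
element $b$ of $\TC_2(\OO_C;\QQ_p)=H^0(\QQ_p(1)(\OO_C))\subseteq B^+$.

Suppose that $\ch_n(x)=0$. By Construction~\ref{cons:ch}(a,b), we have $\beta^Nx=0$ for large $N$, and
hence $b^N\pi_n(\tr x)=0$ in $\bigoplus_jB^+\otimes D^j$. Since $B^+$ is a domain, $\pi_n(\tr x)=0$.
\end{proof}

\subsection{Proofs of Theorem A and Corollary B}

\begin{proof}[Proof of Theorem A]
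For (1), let $A\subseteq A'\subseteq P_n$ be the images of $\K_n(\Xb;\QQ_p)$ and of
$\K^{\cts}_n(\Xb;\QQ_p)$. They are $G_F$-stable, and $\coker(c_n)$ surjects onto $A'/A$.

By Lemma~\ref{lem:square}, inertia acts trivially on $P_n/A'$, so all weights of $P_n/A'$ are zero.
Together with Lemma~\ref{lem:alpha}(1), this gives
\[ e_+(A')=e_+(P_n)=e_+(V_n). \]
By Lemma~\ref{lem:factor}, $A$ is a quotient of $W_n$. So Proposition~\ref{prop:deficit} gives
\[ e_+(A)\leq e_+(W_n)\leq e_+(V_n)-m_n . \]
Therefore $\dim A'/A\geq e_+(A'/A)\geq m_n$.

For (2), Lemma~\ref{lem:alpha}(2) and Construction~\ref{cons:periods}(ii) show that
$\TC_{n-1}(\Xb;\QQ_p)$ has cardinality greater than $2^{\aleph_0}$. By Lemma~\ref{lem:square}, so does
$\K^{\cts}_{n-1}(\Xb;\QQ_p)$. The source of $c_{n-1}$ has cardinality at most $2^{\aleph_0}$, by
Lemma~\ref{lem:generic}, as does every finite-dimensional $\QQ_p$-vector space. The result follows.
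\end{proof}

\begin{proof}[Proof of Corollary B]
In (2) we have $m_{d-2}=h^{d,0}>0$, so Theorem~A(1) applies. For (3), suppose that $h^{a,b}\neq 0$ with
$a-b\geq n_0+2$, and put $n=a-b-2$. Then $m_n>0$. After enlarging $k$, Theorem~A shows that $c_n$ or
$c_{n-1}$ is not surjective. The case $b-a\geq n_0+2$ follows by Hodge symmetry.

It remains to prove (1). Let $n\geq\max(d-1,0)$. It suffices to show that the composite
\[ \K_n(\Xb;\QQ_p)\xrightarrow{c_n}\K^{\cts}_n(\Xb;\QQ_p)\longrightarrow\TC_n(\Xb;\QQ_p) \]
is bijective and that its second arrow is injective.

For injectivity of the composite, we use a duality argument as in \cite{Niz98}. Let $f$ be the structure
map of $\Xb$ and let $x\neq 0$; then $\ch_n(x)\neq 0$. Since $\ch$ is surjective in large degrees,
Poincar\'e duality and the Riemann--Roch theorem \cite{Gil,Rio} provide a class $y$ of large degree with
$f_*(xy)\neq 0$ in $\K_*(\OO_C;\QQ_p)$. The trace is injective on the latter groups, and it commutes with
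products and with $f_*$. So $\tr(x)\neq 0$.

By \cite[Theorem~10.1]{BMS2}, the sheaf $\ZZ/p^r(i)$ on the formal completion of $\Xb$ is the truncation
$\tau^{\leq i}$ of the nearby cycles of $\mu_{p^r}^{\otimes i}$. The nearby cycles vanish above degree $d$.
Hence $H^j(\QQ_p(i)(\Xb))\cong H^j_{\et}(X_C,\QQ_p(i))$ if $j\leq i$ or $i\geq d$, and one of these holds
whenever $j=2i-n$. Thus $\TC_n(\Xb;\QQ_p)$ and $\K_n(\Xb;\QQ_p)$ both have dimension $\dim V_n$, and the
composite is bijective.

Finally, let $R$ be a local ring of $X_{\bar k}$. By \cite{GL,GH99}, the map
$\K_m(R;\ZZ/p)\to\TC_m(R;\ZZ/p)$ is injective, and its cokernel is a quotient of $\Omega^{m+1}_R$, which is
zero for $m\geq d$. By Zariski descent, the cofiber of $\K(X_{\bar k};\ZZ_p)\to\TC(X_{\bar k};\ZZ_p)$ has no
homotopy in degrees $\geq d$. By Lemma~\ref{lem:square}, the second arrow is injective.
\end{proof}

\section{Rational classes which lift only formally}

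In this section we prove Theorem~C and give an example. Here $F$ is finite over $\QQ_p$, and we identify
$H=H^{2i-1}_{\et}(X_{\overline F},\QQ_\ell(i))$ with the cohomology of $X_{\overline\FF_p}$.

\begin{construction}[Abel--Jacobi homomorphisms]
Let $S$ be a connected scheme over the ring of integers of the maximal unramified extension of $F$. The
cohomology sheaves of $X_S\to S$ are constant. A class in continuous \'etale cohomology
$H^{2i}(X_S,\QQ_\ell(i))$ which vanishes on the geometric fibers therefore defines, by the Leray spectral
sequence, an element of $H^1(S,H)$. We regard it as a continuous homomorphism $\pi_1(S)\to H$. This is
compatible with pullback in $S$.

If $S$ is a smooth variety over $\overline F$ or $\overline\FF_p$ and the class is that of a cycle $\Gamma$,
the homomorphism is the K\"unneth component of $\Gamma$ in $H^1(S)\otimes H$. Its image spans
$\Gamma_*H_1(S,\QQ_\ell)$. Now $H_1(S,\QQ_\ell)$ is spanned by the homology of smooth curves in $S$, and the
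restriction of $\Gamma$ to such a curve extends to its compactification. So the image lies in
$N^i(X_{\overline F})$ or $N^i(X_{\overline\FF_p})$, respectively.
\end{construction}

\begin{proof}[Proof of Theorem C]
Choose a smooth projective connected curve $B$ over $\overline\FF_p$ and a cycle
$\Gamma\in\CH^i(B\times X_{\overline\FF_p})$ such that $\Gamma_*H_1(B,\QQ_\ell)$ is not contained in
$N^i(X_{\overline F})$. Let $k'$ be the perfect closure of $\overline\FF_p(B)$. Let $\eta\in B(k')$ be the
generic point and let $b\in B(\overline\FF_p)$. Put
\[ z=\Gamma_*(\eta-b)\in\CH^i(X_{k'}), \]
and let $x\in\K_0(X_{k'};\QQ)$ be the class with Chern character $z$. As $z$ is algebraically trivial, its
crystalline class is zero. By \cite[Theorem~D]{AMMN}, $x$ lifts to $\K_0^{\cts}(X';\QQ)$.

Let $\OO_L=\OO_F\otimes_{W(k)}W(k')$, with fraction field $L$. Suppose that $x$ lifts to
$\tilde x\in\K_0(X';\QQ)$. The $\ell$-adic class $\ch_i(\tilde x)$ vanishes on the geometric special fiber,
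hence on all geometric fibers. It defines a homomorphism
\[ \theta\colon\pi_1(\Spec\OO_L)=G_{k'}\longrightarrow H . \]

Restricting to the special fiber, we see that $\theta$ is the composite of the surjection
$G_{k'}\to\pi_1(B)$ with the homomorphism defined by $\Gamma-B\times\Gamma_*(b)$. So the image of $\theta$
spans $\Gamma_*H_1(B,\QQ_\ell)$.

On the other hand, let $L'$ be a compositum of $L$ and $\overline F$. The field $L$ contains the maximal
unramified extension of $F$, and a uniformizer of $F$ is one of $L$. Hence $L'/L$ is totally ramified, and
$G_{L'}\to G_{k'}$ is surjective. A cycle representing $\ch_i(\tilde x)$ on $X_{L'}$ is defined over the
function field of a smooth $\overline F$-variety $S$, and it spreads out to $X_S$. Thus $\theta|_{G_{L'}}$
factors through the Abel--Jacobi homomorphism $\pi_1(S)\to H$. So the image of $\theta$ lies in
$N^i(X_{\overline F})$, which contradicts the choice of $\Gamma$.
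\end{proof}

\begin{example}[Three elliptic curves]\label{ex:three}
Let $A$ be an elliptic curve over $\FF_p$. Choose three lifts $A_1,A_2,A_3$ to $\ZZ_p$ whose $j$-invariants
are algebraically independent over $\QQ$, and put $X=A_1\times A_2\times A_3$ and $i=2$. Consider the
K\"unneth summand
\[ U=H^1(A_1)\otimes H^1(A_2)\otimes H^1(A_3)\subseteq H^3(X). \]
Under any isomorphism $\overline\QQ_p\cong\mathbb C$, the curves $A_v$ are pairwise nonisogenous and have no
complex multiplication. The Hodge group of $X$ is then $\mathrm{SL}_2^3$, and $U$ is an irreducible Hodge
structure with $h^{3,0}=1$. It receives no nonzero morphism from the homology of a curve, so
$N^2(X_{\overline\QQ_p})$ projects to zero in $U$.

On the special fiber, take $B=A$ and $\Gamma=\{(u;\,v,v,u):u,v\in A\}$. Then $\Gamma_*$ sends $\gamma$ to
$[\Delta]\otimes\gamma$, where $\Delta\subseteq A\times A$ is the diagonal. The class $[\Delta]$ has a nonzero
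component in $H^1(A)\otimes H^1(A)$, so $N^2(X_{\overline\FF_p})$ projects nontrivially to $U$. Theorem~C
applies. Explicitly, the one-cycle $\Delta\times(\eta-0)$ lifts to continuous $\K$-theory, and no nonzero
multiple of it lifts to $X'$.
\end{example}

\end{document}
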